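\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\I{{\mathcal I}}
\def\G{{\mathcal G}}
\def\eps{{\varepsilon}}
\def\one{{\mathbf 1}}
\def\d{{\partial}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\jp#1{\langle #1\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{H1}{Assumption ($H1$)}
\newtheorem*{H2}{Assumption ($H2$)}
\newtheorem*{H3}{Assumption ($H3$)}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal regularity of the scattering operator]{Optimal regularity of the scattering operator for the nonlinear Schr\"odinger equation}
\author{Claude}
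\date{Autonomous unpublished manuscript}

\begin{abstract}
The wave and scattering operators of the defocusing Schr\"odinger equation on $\R^n$ with nonlinearity $|u|^{p-1}u$ are real analytic when $p$ is an odd integer. We determine their order of differentiability for the other powers between the mass-critical and the energy-critical ones. On $H^1$, it is $\min(p-\frac13,\frac32(p-1))$ as soon as $p>5/3$, hence for all these powers if $n\le5$. On the weighted space $\Sigma$, it is $\min(p-\frac13,1+\frac14(8-n)(p-1))$ if $n\le7$. The data are arbitrarily large. The upper bounds hold in every dimension, and show that analyticity characterizes the odd powers.
\end{abstract}
\subjclass[2020]{Primary: 35P25. Secondary: 35B30; 35Q55; 42B37}
\keywords{Schr\"odinger equation; scattering operator; H\"older regularity; bilinear restriction estimates}
\maketitle

\section{Introduction}

The existence of a scattering operator is now known for many defocusing dispersive equations, and one may ask how smooth this operator is. The question of its analyticity goes back to \cite{Reed}. After results for particular models such as \cite{BZ}, it was answered by R.~Carles and I.~Gallagher \cite{CG} for a whole family of equations with polynomial nonlinearity; see also \cite{Lee2} for mass-subcritical Hartree equations. For the Schr\"odinger equation
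\begin{equation}\label{eq:NLS}
i\d_tu+\frac12\Delta u=|u|^{p-1}u,\qquad (t,x)\in\R\times\R^n,
\end{equation}
the theorem of \cite{CG} requires $p$ to be an odd integer, which forces $n\le4$. In this paper we drop this restriction, and look for the exact regularity of the scattering operator when
\begin{equation}\label{eq:range}
p\ge1+\frac4n,\qquad (n-2)(p-1)\le4.
\end{equation}

Let us first recall the objects involved. Set $U(t)=e^{i\frac t2\Delta}$ and
\[
\Sigma=\{\phi\in H^1(\R^n),\quad |x|\phi\in L^2(\R^n)\}.
\]
Under \eqref{eq:range}, for $t_0\in[-\infty,+\infty]$ and $\phi$ in $H^1$ or $\Sigma$, there is a global solution $u$ such that $U(-t)u(t)$ equals $\phi$ at $t=t_0$. Values at infinite times are understood as limits, and exist in the space of the data (Theorem~\ref{theo:known} below). We write $\Lambda_{t_0,t_1}\phi$ for the value of $U(-t)u(t)$ at $t=t_1$. The wave and scattering operators are
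\[
W_\pm=\Lambda_{\pm\infty,0},\qquad S=W_+^{-1}W_-=\Lambda_{-\infty,+\infty}.
\]

When $p$ is not an odd integer, two exponents come to mind. Differentiating the equation and applying Strichartz estimates consumes one derivative of the nonlinearity, and leads to the order $p-1$. In this way the flow is locally Lipschitz for $p\ge2$, while H\"older continuity is available below this value; see \cite{CFH,TV}, and \cite{KK} for the torus. On the other hand, as pointed out in \cite{CG} on the basis of \cite{CO}, the first nonlinear term in the expansion of $S$ at the origin is homogeneous of degree $p$, so one cannot go beyond the order $p$. A loss of regularity in the $L^2$ topology was found in \cite{Lee1} for mass-subcritical powers. It turns out that on $H^1$ and $\Sigma$ the answer is neither $p-1$ nor $p$. All our Banach spaces are real, and analytic means real analytic.

\begin{definition}
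Let $\beta=k+\theta$, with $k\in\N$ and $0<\theta<1$. A map from an open subset of a Banach space to a Banach space is of class $C^\beta$ if it is $k$ times Fr\'echet differentiable, and its differential of order $k$ is locally H\"older continuous of exponent $\theta$.
\end{definition}

In the two statements below, $\Lambda$ is any of the operators $S$, $W_\pm$, $W_\pm^{-1}$, and $\beta>0$ is not an integer.

\begin{theorem}\label{theo:H1}
Let $n\ge1$, assume \eqref{eq:range}, and set
\[
\beta_1=\min\Big(p-\frac13,\ \frac32(p-1)\Big).
\]
\begin{itemize}
\item If $p>5/3$, which is automatic for $n\le5$, then $\Lambda:H^1\to H^1$ is of class $C^\beta$ for all $\beta<\beta_1$. It is analytic if $p$ is an odd integer.
\item If $p$ is not an odd integer and $\beta>\beta_1$, then $\Lambda$ is of class $C^\beta$ on no nonempty open subset of $H^1$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{theo:Sigma}
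Let $n\ge1$, assume \eqref{eq:range}, and set
\[
\beta_\Sigma=\min\Big(p-\frac13,\ 1+\frac{(8-n)(p-1)}4\Big).
\]
\begin{itemize}
\item If $n\le7$, then $\Lambda:\Sigma\to\Sigma$ is of class $C^\beta$ for all $\beta<\beta_\Sigma$. It is analytic if $p$ is an odd integer.
\item If $p$ is not an odd integer and $\beta>\beta_\Sigma$, then $\Lambda$ is of class $C^\beta$ on no neighborhood of the origin in $\Sigma$.
\end{itemize}
\end{theorem}

For $n\le3$, both exponents equal $p-1/3$. For $n=4$ and $p=2$, the exponent is $3/2$ on $H^1$ and $5/3$ on $\Sigma$. The assertions for odd $p$ are those of \cite{CG}, apart from the two mass-critical cases in $H^1$, which need the later results of \cite{Dodson}. We do not decide what happens at the endpoints $\beta_1$ and $\beta_\Sigma$. When $p\le5/3$ in $H^1$, or $n\ge8$ in $\Sigma$, these exponents are at most $1$, and we only obtain the upper bound.

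The obstruction is a fast wave train of frequency $N$, length $N$ and amplitude $N^{-3/2}$, which crosses a slow perturbation of the same amplitude. According to whether the perturbation has length $1$ or $N$, one finds $p-\frac13$ or $\frac32(p-1)$. To show that nothing worse can occur, we replace space derivatives by differences in time, an idea which goes back to \cite{Kato,Pecher}. We then estimate the interaction of fast and slow waves by the bilinear restriction theorem of T.~Candy \cite{Candy}, which extends \cite{Bourgain,Tao}. Bilinear estimates and regularity in time were also combined in \cite{KK}, for the well-posedness of non-algebraic equations on the torus.

\subsubsection*{Notation}
We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the functions, frequencies and time intervals involved. We set $\jp t=(1+t^2)^{1/2}$. The norm of $L^q(\R^{1+n})$ is $\|\cdot\|_q$, and $L^qL^r=L^q(\R;L^r(\R^n))$. The letters $K,M,N$ stand for dyadic integers.

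\section{An abstract result}

In this section we reduce the regularity of $\Lambda$ to two estimates on the Duhamel term.

\subsection{Setting of the problem}
Let $L=i\d_t+\frac12\Delta$ and $J=x+it\nabla=U(t)xU(-t)$. We view $f(z)=|z|^{p-1}z$ as a map from $\R^2$ to itself, and we set
\[
\alpha=p-1,\quad \sigma=\frac{n\alpha}2-2,\quad q_0=\frac{2(n+2)}n,\quad q_*=\frac{\alpha(n+2)}2 .
\]
Then \eqref{eq:range} reads $0\le\sigma\le\alpha$. We have $2/q_0+\alpha/q_*=1$, and
\[
\beta_1=\min\Big(\alpha+\frac23,\frac{3\alpha}2\Big),\qquad
\beta_\Sigma=\min\Big(\alpha+\frac23,2\alpha-\frac\sigma2\Big).
\]
Fix $t_0\in[-\infty,+\infty]$ and a bounded real function $b=b(t)$, and consider
\begin{equation}\label{eq:duhamel}
u=U(\cdot)\phi+\I\big(bf(u)\big),\qquad \I G(t)=-i\int_{t_0}^tU(t-s)G(s)\,ds.
\end{equation}
By Strichartz estimates, $\I$ maps $L^{q_0'}(\R^{1+n})$ to $L^\infty L^2\cap L^{q_0}(\R^{1+n})$. Splitting $\R$ into intervals where the $L^{q_*}$ norms are small, one sees that \eqref{eq:duhamel} has at most one solution in $L^{q_0}\cap L^{q_*}$. We use the following known result.

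\begin{theorem}\label{theo:known}
Assume \eqref{eq:range} and $b=1$. For $\phi\in H^1$, \eqref{eq:duhamel} has a solution $u\in C(\R;H^1)$, and $U(-t)u(t)$ has limits in $H^1$ as $t\to\pm\infty$. The norms of $u,\nabla u$ in $L^\infty L^2\cap L^{q_0}$, and that of $u$ in $L^{q_*}$, are bounded in terms of $\|\phi\|_{H^1}$. They are $O(\|\phi\|_{H^1})$ for small data. If $\phi\in\Sigma$, then $Ju\in L^\infty L^2\cap L^{q_0}$ and the limits hold in $\Sigma$.
\end{theorem}

See \cite{GV,Nakanishi,TVZ} for $0<\sigma<\alpha$, \cite{CKSTT,RV,Visan} for $\sigma=\alpha$, and \cite{Dodson} for $\sigma=0$. The bounds on $\nabla u$ and $Ju$ follow from the one in $L^{q_*}$, by the usual persistence of regularity.

\subsection{An abstract lemma}
Fix a noninteger $\beta$ with $\max(1,\alpha)<\beta<p$, and write
\[
\beta=k+\theta,\quad k\ge1,\quad 0<\theta<1,\qquad \eta=p-\beta\in\big(0,\min(1,\alpha)\big).
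\]
Let $Y$ be $H^1$ or $\Sigma$, and let $Z$ be a Banach space continuously embedded in $L^{q_0}\cap L^{q_*}$. For $u,h_0,\dots,h_k\in Z$, set
\begin{equation}\label{eq:G}
\G=\big(f^{(k)}(u+h_0)-f^{(k)}(u)\big)[h_1,\dots,h_k].
\end{equation}

\begin{H1}
The map $\phi\mapsto U(\cdot)\phi$ is bounded from $Y$ to $Z$. For each $t\in[-\infty,+\infty]$, the map $u\mapsto U(-t)u(t)$ is bounded from $Z$ to $Y$.
\end{H1}
\begin{H2}
We have
\[
\|\I(b\,\G)\|_Z\lesssim\|h_0\|_Z^\theta\big(\|u\|_Z+\|h_0\|_Z\big)^\eta\prod_{j=1}^k\|h_j\|_Z.
\]
\end{H2}
\begin{H3}
For each $u\in Z$, $\R$ is a finite union of intervals such that, for every subinterval $I$ of one of them, the operator $T_Ih=\I(\one_Ibf'(u)h)$ has norm at most $1/2$ on $Z$.
\end{H3}

\begin{lemma}\label{lem:abstract}
Assume $(H1)$--$(H3)$, and let $\underline u\in Z$ solve \eqref{eq:duhamel} with data $\underline\phi\in Y$. For $\phi$ close to $\underline\phi$, \eqref{eq:duhamel} has a solution $u\in Z$. For each $t_1\in[-\infty,+\infty]$, the map $\phi\mapsto U(-t_1)u(t_1)$ is of class $C^\beta$ near $\underline\phi$, with values in $Y$. It is analytic if $p$ is an odd integer.
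\end{lemma}

\begin{proof}
For $0\le j\le k$, set $A_j(u)[h_1,\dots,h_j]=\I(bf^{(j)}(u)[h_1,\dots,h_j])$. Since $f^{(k)}(0)=0$, $(H2)$ shows that $A_k$ is a locally $\theta$-H\"older map from $Z$ to the space of bounded $k$-linear maps. By Euler's identity, $A_j(u)[h_1,\dots,h_j]$ is a constant multiple of $A_k(u)[h_1,\dots,h_j,u,\dots,u]$, so each $A_j$ is continuous. The formula
\[
A_j(u+h)-A_j(u)=\int_0^1A_{j+1}(u+\lambda h)[h,\cdot]\,d\lambda,\qquad j<k,
\]
then gives $dA_j=A_{j+1}$. Thus $A_0(u)=\I(bf(u))$ is of class $C^\beta$ on $Z$. For odd $p$, it is a continuous polynomial.

Next we split the time axis, as in \cite{CG}. Take the partition given by $(H3)$ for $\underline u$, cut it at $t_0$, and number the intervals $I_1,\dots,I_m$ by moving away from $t_0$, first on one side and then on the other. If $j<l$, then $T_{I_l}h$ vanishes on $I_j$, so $T_{I_j}T_{I_l}=0$. Hence
\[
1-dA_0(\underline u)=(1-T_{I_1})\cdots(1-T_{I_m})
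\]
is invertible. The implicit function theorem, in the class $C^k$ or in the analytic class, provides the map $\phi\mapsto u$. The identity $du=(1-dA_0(u))^{-1}U(\cdot)$ shows that it is of class $C^\beta$, and we conclude by $(H1)$.
\end{proof}

\section{Application to the nonlinear Schr\"odinger equation}

\subsection{General presentation}
Let $P_N$ be the inhomogeneous Littlewood--Paley projections, and $u_N=P_Nu$. A function has \emph{frequency $N$} if its Fourier transform in $x$ is supported in $\{N/2\le|\xi|\le2N\}$, or in $\{|\xi|\le2\}$ when $N=1$. Let $\Pi_N$ be the orthogonal projection onto such functions.

We use the spaces of \cite{KT,HHK}, in the following form. A \emph{step solution} is a finite sum $v=\sum_j\one_{I_j}(t)U(t)\phi_j$ with disjoint intervals $I_j$. We set $[v]_q=\|(\|\phi_j\|_{L^2})_j\|_{\ell^q}$. If $v$ has frequency $K$, then Strichartz and Bernstein inequalities give
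\begin{equation}\label{eq:str}
\|v\|_{L^qL^r}\lesssim K^{\frac n2-\frac nr-\frac2q}[v]_q\qquad\text{if } q>2,\quad \frac2q+\frac nr\le\frac n2.
\end{equation}
For $R\ge1$, let $Q_R=[-1,1]\times\{|x|\le R\}$. The local smoothing effect \cite{CS} gives
\begin{equation}\label{eq:smoothing}
\|v\|_{L^2(Q_R)}\lesssim(R/K)^{1/2}[v]_2.
\end{equation}
The main external tool is the next estimate, in which $C_0$ is a large constant.

\begin{proposition}[\cite{Candy}]\label{prop:bil}
Let $n\ge2$, $1<q,r\le2$ and $\frac2q+\frac nr\le n$. If $v,w$ are step solutions of frequencies $K,M$, then
\begin{equation}\label{eq:bil}
\|vw\|_{L^qL^r}\lesssim K^{n-\frac nr-\frac2q}\Big(\frac KM\Big)^{1-\frac1r}[v]_2[w]_2.
\end{equation}
For $n=1$, this holds if $q=r=2$ and $M\ge C_0K$.
\end{proposition}

For $n\ge2$ and $M\ge C_0K$, this is \cite[Theorem~1.2]{Candy} for the Schr\"odinger phase, after cutting the annulus into finitely many balls of radius small compared to $M$. That theorem covers the larger range $\frac2q+\frac{n+1}r<n+1$. It is stated for $\ell^2$-valued free waves, which dominate step solutions pointwise. For $M<C_0K$, \eqref{eq:bil} follows from \eqref{eq:str} with exponents $(2q,2r)$. The case $n=1$ is the classical consequence of Plancherel's formula.

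Let $V$ be the space of continuous $u:\R\to L^2$ such that $\varphi(t)=U(-t)u(t)$ satisfies
\[
\|u\|_V=\sup_t\|\varphi(t)\|_{L^2}+\sup_{m,\ s_0<\dots<s_m}\Big(\sum_j\|\varphi(s_j)-\varphi(s_{j-1})\|_{L^2}^2\Big)^{1/2}<\infty .
\]
This norm is invariant under time translations. If $\|u\|_V\le1$, then by a stopping time argument $\varphi$ is within $2^{-j}$ of a step function with $O(4^j)$ steps. Taking differences, we get a uniformly convergent expansion
\begin{equation}\label{eq:decomp}
u=\sum_{j\ge0}u^j,\qquad [u^j]_q\lesssim2^{-j(1-2/q)}\quad(q\ge2),
\end{equation}
into step solutions with the same frequency localization as $u$. In particular, \eqref{eq:str} holds with $\|v\|_V$ in place of $[v]_q$. By duality in $\ell^2(L^2)$,
\begin{equation}\label{eq:dual}
\|\I G\|_V\lesssim\sup_{[g]_2\le1}\Big|\iint G\bar g\Big|\lesssim\|G\|_{q_0'},
\end{equation}
where $g$ ranges over step solutions. We define the Banach spaces $X$ and $\widetilde X$ by
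\[
\nu_K(u)=K\|u_K\|_V+\|P_KLu\|_2,\qquad \|u\|_X=\|\nu_K(u)\|_{\ell^2},\qquad \|u\|_{\widetilde X}=\|u\|_X+\|Ju\|_V.
\]
By \eqref{eq:str} and the Littlewood--Paley inequality, $X\subset L^{q_0}\cap L^{q_*}\cap L^{2p}$. We treat two settings together:
\begin{itemize}
\item $Y=H^1$, $Z=X$, $\beta<\beta_1$, and $I$ denotes any time interval;
\item $Y=\Sigma$, $Z=\widetilde X$, $\beta<\beta_\Sigma$, and $I$ denotes any subinterval of $[-1,1]$.
\end{itemize}
In both cases $(H1)$ holds, and $\eta>1/3$. A \emph{test function} is a step solution $g$ of frequency $N\ge2$, supported in $I$, with $[g]_2\le1$. For a small $\eps_0>0$, we use the envelope
\[
c_N(u)=N^{-\eps_0}\|u\|_Z+\sum_K\min\Big(\frac KN,\frac NK\Big)^{\eps_0}\nu_K(u),\qquad \|c_N(u)\|_{\ell^2}\lesssim\|u\|_Z.
\]

\subsection{Differences in time}
We write $u^\tau(t)=u(t+\tau)$ and $\delta_\tau u=u^\tau-u$, always with $\tau=s/N^2$, $s\in\R$. Since $Ju^\tau=(Ju)^\tau-i\tau\nabla u^\tau$, we have $c_N(u^\tau)\lesssim\jp sc_N(u)$.

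\begin{lemma}\label{lem:time}
There is $\psi\in\mathcal S(\R)$ such that, for $G\in L^2\cap L^{q_0'}$ and $N\ge2$,
\[
N\|P_N\I(\one_IG)\|_V\lesssim\|\Pi_NG\|_2+\sup_g\int_\R|\psi(s)|\Big(N\iint|\delta_\tau G|\,|g|\Big)ds,
\]
where $g$ ranges over test functions.
\end{lemma}

\begin{proof}
By \eqref{eq:dual}, it is enough to estimate $N\iint G\bar g$. Choose $\psi$ real and even, with $\int\psi=0$ and $\int\psi(s)e^{is\lambda}ds=1$ for $1/8\le\lambda\le2$. Then
\[
g(t)=\int\psi(s)U(-\tau)g(t)\,ds=\int\psi(s)\big(g(t-\tau)+r_\tau(t)\big)ds,
\]
where $r_\tau(t)=U(t-\tau)(\varphi(t)-\varphi(t-\tau))$ and $\varphi=U(-\cdot)g$. We have
\[
\|r_\tau\|_2^2=\int_0^{|\tau|}\sum_{j\in\mathbb Z}\|\varphi(t+j\tau)-\varphi(t+(j-1)\tau)\|_{L^2}^2\,dt\le4|\tau|,
\]
so $r_\tau$ contributes $O(\|\Pi_NG\|_2)$. The other term gives $N\int\psi(s)\iint G^\tau\bar g\,ds$, where $G^\tau$ can be replaced by $\delta_\tau G$ because $\int\psi=0$.
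\end{proof}

\begin{lemma}\label{lem:split}
For $u\in Z$, we can write $\delta_\tau u=\sum_Mw_M+N^{-1}e$, where $w_M$ has frequency $M$ and
\begin{gather*}
N\|w_M\|_V\lesssim\jp s\min\Big(\frac MN,\frac NM\Big)\nu_M(u),\\
N\|e\|_2+\|e\|_{L^\infty L^2}+\|e\|_{q_0}\lesssim\jp s\|u\|_X.
\end{gather*}
Moreover, $N\|\delta_\tau u\|_{q_0}\lesssim\jp sc_N(u)$.
\end{lemma}

\begin{proof}
For $M>N$, take $w_M=\delta_\tau u_M$. For $M\le N$, use $\d_tu=\frac i2\Delta u-iLu$ and set
\[
w_M=\frac i2\int_0^\tau\Delta u_M^{y}\,dy,\qquad e_M=-iN\int_0^\tau(P_MLu)^{y}\,dy,\qquad e=\sum_{M\le N}e_M.
\]
The bound on $w_M$ and the first two bounds on $e$ are immediate. Young's inequality in time and Bernstein's inequality in space give
\[
\|e_M\|_{q_0}\lesssim N|\tau|^{\frac12+\frac1{q_0}}M^{\frac2{q_0}}\|P_MLu\|_2\lesssim\jp s(M/N)^{2/q_0}\nu_M(u),
\]
and the remaining assertions follow by summation.
\end{proof}

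\subsection{A trilinear estimate}
Set $\gamma=\frac12\min(\alpha,1+\eta)$. We distinguish two cases.

\emph{Case} A: $\beta<\beta_1$. We set $\kappa=0$, $R=1$ and $Q=\R^{1+n}$.

\emph{Case} B: $\frac32\alpha\le\beta<\beta_\Sigma$. Then $\alpha<4/3$ and $\gamma=\alpha/2$. We take $\kappa$ slightly larger than $\beta-\frac32\alpha$, and $Q=Q_R$ with any $R\ge1$.

Since $1-\eta=\beta-\alpha$ and $\eta>1/3$, in both cases
\begin{equation}\label{eq:num1}
1-\eta<\gamma+\kappa\le\frac{1+\eta}2.
\end{equation}
In Case B we have in addition
\begin{equation}\label{eq:num2}
\kappa<\eta,\qquad \sigma+\gamma+3\kappa<\beta.
\end{equation}
Indeed, the first inequality amounts to $\beta<\frac54\alpha+\frac12$, which is a convex combination of $\beta<2\alpha$ and $\beta<\alpha+\frac23$. The second one amounts to $\beta<2\alpha-\sigma/2$.

Let $\mathcal T(v,w)=\iint_Q|v|^\beta|w|^\eta|g|$, where $g$ is a test function. Define $\rho_0$ by $\beta/\rho_0+(1+\eta)/q_0=1$. Then $\rho_0\ge q_0$ and $\beta(\frac n2-\frac{n+2}{\rho_0})=\sigma$. For $v$ of frequency $K$, H\"older's inequality and \eqref{eq:str} give
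\begin{equation}\label{eq:lin}
\mathcal T(v,w)\lesssim K^\sigma[v]_{q_0}^\beta\|w\|_{q_0}^\eta,
\end{equation}
and the same bound holds with $\|v\|_V$ in place of $[v]_{q_0}$.

\begin{lemma}\label{lem:tri}
Let $K\le N/C_0$, and let $v,w$ have frequencies $K,M$ and norms at most $1$ in $V$. Set $\bar N=(M^\eta N)^{1/(1+\eta)}$. For every $\eps\in(0,1)$,
\[
\mathcal T(v,w)\lesssim_\eps K^\sigma\,\Xi^{1-\eps},\qquad \Xi=\Big(\frac K{\bar N}\Big)^\gamma\Big(\frac{RK^2}{\bar N}\Big)^\kappa.
\]
The same holds, with $M=N$, if $w$ is replaced by any function $e$ such that $N\|e\|_2+\|e\|_{L^\infty L^2}+\|e\|_{q_0}\le1$.
\end{lemma}

\begin{proof}
We first prove that $\mathcal T(v,w)\lesssim K^\sigma\Xi$ for step solutions with $[v]_2,[w]_2\le1$. Let $\Omega=(|w|^\eta|g|)^{1/(1+\eta)}$. By H\"older's inequality, \eqref{eq:bil} and \eqref{eq:smoothing},
\begin{gather}
\|v\Omega\|_{L^qL^r}\lesssim K^{n-\frac nr-\frac2q}(K/\bar N)^{1-\frac1r},\label{eq:Om}\\
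\|\Omega\|_{L^2(Q_R)}\lesssim(R/\bar N)^{1/2},\qquad\|\Omega\|_{L^\infty L^2}\lesssim1,\notag
\end{gather}
whenever Proposition~\ref{prop:bil} applies.

Suppose that $\alpha\le1+\eta$, so that $n\ge3$ and $\gamma=\alpha/2$. Set
\[
z=\min(\beta,1+\eta-2\kappa),\qquad q=\frac z{1-\kappa},\qquad\frac1r=1-\frac\alpha{2z}.
\]
By \eqref{eq:num1}, $z\ge\alpha$, so $1<r\le2$. Since $\beta>1$ and $\kappa<\eta<1$, we have $1<q\le2$. Finally $z(n-\frac nr-\frac2q)=\sigma+2\kappa\ge0$, so \eqref{eq:Om} holds. Write
\[
|v|^\beta\Omega^{1+\eta}=(|v|\Omega)^z\cdot\Omega^{2\kappa}\cdot\big(|v|^{\beta-z}\Omega^{1+\eta-2\kappa-z}\big).
\]
We estimate $v\Omega$ in $L^qL^r$, the middle $\Omega$ in $L^2(Q_R)$, and the last two functions in $L^\infty L^2$. The exponents fit, because
\[
\frac zq+\kappa=1,\qquad\frac zr+\kappa+\frac{p+1-2\kappa-2z}2=1.
\]
We obtain $\mathcal T\lesssim K^{\sigma+2\kappa}(K/\bar N)^{\alpha/2}(R/\bar N)^\kappa=K^\sigma\Xi$.

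Suppose now that $\alpha>1+\eta$, so that $\kappa=0$ and $\gamma=(1+\eta)/2$. Write
\[
|v|^\beta\Omega^{1+\eta}=(|v|\Omega)^{1+\eta}|v|^{\alpha-2\eta},\qquad\text{and set}\quad\rho=\frac{2(\alpha-2\eta)}{1-\eta}>2.
\]
If $n\ge3$, we estimate $v\Omega$ in $L^{1+\eta}L^2$, which is allowed since $1+\eta>4/3$, and $v$ in $L^\infty L^\rho$. If $n\le2$, then $\alpha\ge4/n$ implies $\rho\ge q_0$, and we estimate $v\Omega$ in $L^2L^2$ and $v$ in $L^\rho L^\rho$. In both cases \eqref{eq:Om} and \eqref{eq:str} give $K^\sigma(K/\bar N)^\gamma$. This leaves out only the case $n=1$, $M<C_0K$, where
\[
\mathcal T\le\|vg\|_2\|v\|_{2\alpha}^{\beta-1}\|w\|_{2\alpha}^\eta\lesssim K^\sigma(K/N)^{1/2}\lesssim K^\sigma\Xi.
\]

The function $e$ satisfies the three bounds that we have used for $w$, with $M=N$. This is clear for the last two. For the first one, let $1/q_1=1/q-1/2$ and $1/r_1=1/r-1/2$. Then \eqref{eq:str} applies to $(q_1,r_1)$, and
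\[
\|ve\|_{L^qL^r}\le\|v\|_{L^{q_1}L^{r_1}}\|e\|_2\lesssim K^{n-\frac nr-\frac2q}\,\frac KN.
\]

For general $v,w\in V$, we use \eqref{eq:decomp}. The above bound and \eqref{eq:lin} give, for some $c>0$,
\[
\mathcal T(v^j,w^l)\lesssim K^\sigma\min\big(\Xi,2^{-c(j+l)}\big)\le K^\sigma\Xi^{1-\eps}2^{-c\eps(j+l)}.
\]
We can sum, since $\mathcal T$ is subadditive in $w$ and $\mathcal T^{1/\beta}$ is subadditive in $v$. In the case of $e$, only $v$ is decomposed.
\end{proof}

\begin{proposition}\label{prop:key}
If $\eps_0$ is small enough, then for $h,u\in Z$ and every test function $g$,
\[
N\iint|h|^\beta|\delta_\tau u|^\eta|g|\lesssim\jp s\,c_N(h)^\beta\|u\|_Z^\eta.
\]
\end{proposition}

\begin{proof}
Assume $\|u\|_Z=1$, and let $d\mu=\jp s^{-1}N|\delta_\tau u|^\eta|g|\,dx\,dt$. By Minkowski's inequality, it suffices to bound $\sum_K\|h_K\|_{L^\beta(\mu)}$. Note that $\sigma\le\alpha$ implies
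\begin{equation}\label{eq:scal}
N^{1-\eta}K^{\sigma-\beta}\le(N/K)^{1-\eta}.
\end{equation}
If $K>N/C_0$, then \eqref{eq:lin}, Lemma~\ref{lem:split} and \eqref{eq:scal} give
\[
\int|h_K|^\beta d\mu\lesssim(N/K)^{1-\eta}\nu_K(h)^\beta.
\]

Let $K\le N/C_0$. Choose $\eps$ so small that $\gamma'=(1-\eps)\gamma$ and $\kappa'=(1-\eps)\kappa$ still satisfy \eqref{eq:num1}. We bound $|\delta_\tau u|^\eta$ by $\sum_M|w_M|^\eta+N^{-\eta}|e|^\eta$, and apply Lemma~\ref{lem:tri} to each term. Relative to $M=N$, the term of index $M$ carries the factor
\[
\min\Big(\frac MN,\frac NM\Big)^\eta\Big(\frac NM\Big)^{\frac{\eta(\gamma'+\kappa')}{1+\eta}},
\]
which is summable because the last exponent is at most $\eta/2$. Hence, for $v\in V$ of frequency $K$,
\begin{equation}\label{eq:sumM}
\int_Q|v|^\beta d\mu\lesssim N^{1-\eta}K^\sigma\Big(\frac KN\Big)^{\gamma'}\Big(\frac{RK^2}N\Big)^{\kappa'}\|v\|_V^\beta.
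\end{equation}
In Case A, we take $v=h_K$ and use \eqref{eq:scal}. We get $(K/N)^{\gamma'-1+\eta}\nu_K(h)^\beta$, and the exponent of $K/N$ is positive.

In Case B, $g$ is supported in $|t|\le1$, where
\[
(K+|x|)|h_K|\le K|h_K|+|Jh_K|+|\nabla h_K|.
\]
The three functions on the right have frequency $K$, and their norms in $V$ are $O(\|h\|_{\widetilde X})$, since $[x,P_K]$ is a uniformly bounded Fourier multiplier. We apply \eqref{eq:sumM} to them on the ball $|x|\le R=K$, and on the annuli $R/2<|x|\le R$ for dyadic $R>K$. This gives
\begin{align*}
\int|h_K|^\beta d\mu&\lesssim\sum_{R\ge K}R^{\kappa'-\beta}N^{1-\eta-\gamma'-\kappa'}K^{\sigma+\gamma'+2\kappa'}\|h\|_{\widetilde X}^\beta\\
&\lesssim N^{1-\eta-\gamma'-\kappa'}K^{\sigma+\gamma'+3\kappa'-\beta}\|h\|_{\widetilde X}^\beta.
\end{align*}
Both exponents are negative, by \eqref{eq:num1} and \eqref{eq:num2}. In all cases, the sum over $K$ is $O(c_N(h))$.
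\end{proof}

\subsection{Estimates on the nonlinearity}

\begin{proposition}\label{prop:nonlin}
Let $\G$ be given by \eqref{eq:G}. Uniformly in $I$,
\begin{equation}\label{eq:holder}
\|\I(\one_I\G)\|_X\lesssim\|h_0\|_Z^\theta\big(\|u\|_Z+\|h_0\|_Z\big)^\eta\prod_{j=1}^k\|h_j\|_Z.
\end{equation}
Moreover, given $u\in Z$ and $\eps>0$, we have
\begin{equation}\label{eq:small}
\|\I(\one_If'(u)h)\|_X\le\eps\|h\|_Z\qquad\text{for all }h\in Z,
\end{equation}
as soon as $\|\one_Iu\|_{q_*}+\|\one_Iu\|_{2p}$ is small enough, depending on $u$ and $\eps$.
\end{proposition}

\begin{proof}
The function $\Gamma=f^{(k)}$ is smooth away from the origin, and homogeneous of degree $d=\theta+\eta\in(0,2)$. So $\Gamma$ is globally $d$-H\"older if $d\le1$, and $\Gamma'$ is globally $(d-1)$-H\"older if $d>1$. In both cases,
\begin{gather}
|\Gamma(z+z_1)-\Gamma(z)|\lesssim|z_1|^\theta(|z|+|z_1|)^\eta,\label{eq:P1}\\
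|\Gamma(z+z_1+z_2)-\Gamma(z+z_1)-\Gamma(z+z_2)+\Gamma(z)|\lesssim|z_1|^\theta|z_2|^\eta.\label{eq:P2}
\end{gather}
Indeed, the second difference is controlled by $\min(|z_1|,|z_2|)^d$ if $d\le1$, and by $\min(|z_1||z_2|^{d-1},|z_2||z_1|^{d-1})$ if $d>1$.

By \eqref{eq:P1} and H\"older's inequality, the norm of $\G$ in $L^2\cap L^{q_0'}$ is controlled by the right hand side of \eqref{eq:holder}. This takes care of $L\I(\one_I\G)=\one_I\G$, of the frequency $N=1$, and of the terms $\|\Pi_N\G\|_2$ in Lemma~\ref{lem:time}.

Write $v^*=|v|+|v^\tau|$ and $H=\prod_{j\ge1}h_j^*$. Shifting $u,h_0,h_1,\dots,h_k$ one at a time, and using \eqref{eq:P1} and \eqref{eq:P2}, we bound $|\delta_\tau\G|$ by a sum of terms of two types:
\begin{itemize}
\item $(h_0^*)^\theta H|\delta_\tau u|^\eta$, and, if $d\le1$, $(h_0^*)^\theta H|\delta_\tau h_0|^\eta$;
\item $(h_0^*)^\theta(u^*+h_0^*)^\eta|\delta_\tau h_i|\prod_{j\ne0,i}h_j^*$ for $1\le i\le k$, and, if $d>1$, $(u^*+h_0^*)^{d-1}H|\delta_\tau h_0|$.
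\end{itemize}
We integrate them against $N|g|$. Since $\theta+k=\beta$, H\"older's inequality and Proposition~\ref{prop:key} bound the terms of the first type by
\[
\jp s^C\big(\|u\|_Z+\|h_0\|_Z\big)^\eta c_N(h_0)^\theta\prod_{j=1}^kc_N(h_j).
\]
In the terms of the second type, we estimate $g$ and the difference in $L^{q_0}$, using Lemma~\ref{lem:split}. The other factors have total degree $\alpha$, and we estimate them in $L^{q_*}$. Each bound thus contains a factor $c_N(h_i)$ to the power one, which is square summable in $N$. Lemma~\ref{lem:time} now yields \eqref{eq:holder}.

We turn to \eqref{eq:small}. Let $\|h\|_Z=1$ and $G=f'(u)h$. Since $\alpha-\eta=\beta-1$,
\[
|\delta_\tau G|\lesssim|u|^\alpha|\delta_\tau h|+|h^\tau|(u^*)^{\beta-1}|\delta_\tau u|^\eta.
\]
The same argument gives, for $N\ge2$,
\[
N\|P_N\I(\one_IG)\|_V\lesssim\|\Pi_NG\|_2+\big(\|\one_Iu\|_{q_*}^\alpha+c_N(u)^{\beta-1}\|u\|_Z^\eta\big)c_N(h).
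\]
As $N\to\infty$, $c_N(u)^{\beta-1}$ tends to zero. Moreover, $\sum_{N>N_0}\|\Pi_NG\|_2^2\to0$ as $N_0\to\infty$, uniformly in $h$. To see this, approximate $f'(u)$ in $L^{2p/\alpha}$ by a matrix $W\in C_c^\infty(\R^{1+n})$, and note that $Wh$ is bounded in $L^2(\R;H^1)$. We fix $N_0$ large accordingly. For $N\le N_0$, \eqref{eq:dual} gives the bound $N\|\one_Iu\|_{q_*}^\alpha$. Finally, $\|\one_IG\|_2\lesssim\|\one_Iu\|_{2p}^\alpha$. This proves \eqref{eq:small}.
\end{proof}

\subsection{The case of $H^1$}\label{sec:H1}
If $p>5/3$, then $\beta_1>\max(1,\alpha)$, and it suffices to consider $\beta$ between these two numbers. With $Z=X$ and $b=1$, Proposition~\ref{prop:nonlin} gives $(H2)$ and $(H3)$. The solutions of Theorem~\ref{theo:known} belong to $X$. Indeed, $f(u)$ and $\nabla f(u)$ are in $L^{q_0'}$ with $q_0'<2$, so by \eqref{eq:dual} and the Littlewood--Paley inequality,
\[
\sum_NN^2\|P_N\I f(u)\|_V^2\lesssim\sum_NN^2\|P_Nf(u)\|_{q_0'}^2<\infty.
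\]
This implies $u\in L^{2p}$, hence $Lu\in L^2$. Lemma~\ref{lem:abstract} and uniqueness yield the first part of Theorem~\ref{theo:H1}, for all the maps $\Lambda_{t_0,t_1}$.

\subsection{The case of $\Sigma$}
If $n\le7$, then $\beta_\Sigma>\max(1,\alpha)$. We check the assumptions for $Z=\widetilde X$, and for $b=\one_{[-1,1]}$ or $b=t^\sigma\one_{[0,1]}$. The functions $\one_Ib$ and $t\one_Ib$ are bounded superpositions of indicator functions of subintervals of $I\cap[-1,1]$. So Proposition~\ref{prop:nonlin} holds with these weights in place of $\one_I$. Next,
\[
J\I(\one_IbG)=\I(\one_IbxG)+i\nabla\I(t\one_IbG).
\]
The norm in $V$ of the last term is controlled by Proposition~\ref{prop:nonlin}. For the first term, with $G=\G$ or $G=f'(u)h$, we use \eqref{eq:dual}, put the factor $x$ on $h_1$ or $h$, and note that
\[
\|\one_{[-1,1]}xh\|_{q_0}\le\|Jh\|_{q_0}+\|\nabla h\|_{q_0}\lesssim\|h\|_{\widetilde X}.
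\]
The other factors are estimated in $L^{q_*}$. Hence $(H2)$ and $(H3)$ hold.

A solution of \eqref{eq:duhamel} such that $u,\nabla u,Ju\in L^\infty L^2\cap L^{q_0}$ is in $L^{q_*}$, by interpolation and Sobolev embedding. It belongs to $\widetilde X$ by the argument of \S\ref{sec:H1}, since $|Jf(u)|\lesssim|u|^\alpha|Ju|$. Taking $b=\one_{[-1,1]}$, we find that $\Lambda_{t_0,t_1}$ is of class $C^\beta$ on $\Sigma$ for $t_0,t_1\in[-1,1]$.

For $t\ge1$, we use the pseudo-conformal transform
\[
u(t,x)=(it)^{-n/2}e^{i|x|^2/(2t)}\,\bar v\Big(\frac1t,\frac xt\Big).
\]
It turns \eqref{eq:NLS} into $Lv=t^\sigma f(v)$ on $(0,1]$. It preserves the norms of $L^\infty L^2$ and $L^{q_0}$, and exchanges $\nabla$ and $J$ up to constants of modulus one. Moreover, $U(-1/t)v(1/t)$ is the complex conjugate of the Fourier transform of $U(-t)u(t)$. Thus $\Lambda_{1,+\infty}$ and $\Lambda_{+\infty,1}$ are conjugate, by a linear isomorphism of $\Sigma$, to the flow maps between the times $0$ and $1$ for $b=t^\sigma\one_{[0,1]}$. These are of class $C^\beta$ by Lemma~\ref{lem:abstract}. Negative times are symmetric, and the first part of Theorem~\ref{theo:Sigma} follows by composition. For odd $p$, all these maps are analytic.

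\section{Optimality of the exponents}

In this section $p$ is not an odd integer, $\Lambda=\Lambda_{t_0,t_1}$ with $t_0\ne t_1$, and $I$ is the interval between $t_0$ and $t_1$. We use the finite differences
\[
\mathsf D^m_h\Lambda(\phi)=\sum_{j=0}^m(-1)^{m-j}\binom mj\Lambda(\phi+jh).
\]
Let $\beta>0$ be any noninteger, and fix an integer $m>\beta+1$. If $\Lambda$ is of class $C^\beta$ near $\phi_*\in Y$, then for $\phi,h$ in a small ball of $Y$,
\begin{equation}\label{eq:fd}
\|\mathsf D^m_h\Lambda(\phi_*+\phi)\|_{H^1}\le C\|h\|_Y^\beta.
\end{equation}

\subsection{A fast wave crossing a slow one}
Write $x=(x_1,x')$, and for $\ell=1$ or $\ell=N$, set
\[
\phi_N=e^{iNx_1}e^{-x_1^2/(2N^2)}e^{-|x'|^2/2},\qquad h_\ell=e^{-x_1^2/(2\ell^2)}e^{-|x'|^2/2}.
\]

\begin{proposition}\label{prop:example}
Assume either that $\ell=1$ and $\alpha\ge2/3$, or that $\ell=N$ and $n\ge3$. There exist $\lambda_0,\lambda_1\in\R$ and $c>0$ such that, if $0<a=o(N^{-3/2})$, then for large $N$,
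\[
\big|\big\langle\mathsf D^m_{a\lambda_1h_\ell}\Lambda(a\phi_N+a\lambda_0h_\ell),\phi_N\big\rangle_{L^2}\big|\ge c\,a^p\ell.
\]
\end{proposition}

\begin{proof}
Let $G_t(y)=(1+it)^{-1/2}e^{-y^2/(2(1+it))}$ and $\Psi_t(x')=\prod_{j\ge2}G_t(x_j)$. Then
\begin{align*}
w&:=U(t)\phi_N=e^{i(Nx_1-N^2t/2)}G_{t/N^2}(x_1/N-t)\Psi_t(x'),\\
v&:=U(t)h_\ell=G_{t/\ell^2}(x_1/\ell)\Psi_t(x').
\end{align*}
Fix $\lambda\in\R$. Let $u$ be the solution with data $\phi=a(\phi_N+\lambda h_\ell)$, which tend to $0$ in $H^1$. Duhamel's formula gives
\begin{equation}\label{eq:pair}
\langle\Lambda\phi-\phi,\phi_N\rangle_{L^2}=\mp i\int_I\int f(u)\bar w.
\end{equation}

\emph{Step 1: we may replace $u$ by $u^0=a(w+\lambda v)$.} Set $F=a(|w|+|v|)$ and $u^1=u-u^0$. We have $\|F\|_{L^\infty L^2}\lesssim aN^{1/2}$ and
\[
\varpi:=\int_\R\|F(t)\|_{L^\infty}^\alpha dt\lesssim a^\alpha\int_\R\jp t^{-(n-1)\alpha/2}\jp{t/N^2}^{-\alpha/2}dt.
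\]
Since $\alpha\ge4/n$, the last integral is $O(1)$ if $n\ge3$, $O(\log N)$ if $n=2$, and $O(N^2)$ if $n=1$. Under our assumptions, it follows that $\varpi^2=o(a^\alpha\ell/N)$. As $|f(u)|\lesssim F^p+|u^1|^p$, Strichartz estimates give
\[
\|u^1\|_{L^\infty L^2}+\|u^1\|_{q_0}\lesssim\varpi aN^{1/2}+\|u^1\|_{q_*}^\alpha\|u^1\|_{q_0}.
\]
The last term can be absorbed, because $\|u^1\|_{q_*}\lesssim\|\phi\|_{H^1}\to0$. Therefore
\begin{align*}
a\iint|f(u)-f(u^0)||w|&\lesssim\iint\big(F^p|u^1|+|u^1|^{p+1}\big)\\
&\lesssim\varpi aN^{1/2}\|u^1\|_{L^\infty L^2}+\|u^1\|_{q_*}^\alpha\|u^1\|_{q_0}^2\\
&\lesssim\varpi^2a^2N=o(a^{p+1}\ell).
\end{align*}

\emph{Step 2: averaging.} We compute the limit of
\[
\Theta_N(\lambda)=\frac1\ell\int_I\int\big(f(w+\lambda v)-f(w)\big)\bar w.
\]
By homogeneity and gauge invariance, the integral in $x'$ factors out as $\omega(t)=c_0\jp t^{-(n-1)\alpha/2}$, with $c_0>0$. Set $x_1=\ell y$ and
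\[
A_N=G_{t/N^2}(\ell y/N-t),\qquad B_N=G_{t/\ell^2}(y),\qquad\zeta=N\ell y-N^2t/2.
\]
Then
\[
\Theta_N(\lambda)=\int_I\omega(t)\int_\R\big(f(e^{i\zeta}A_N+\lambda B_N)-f(e^{i\zeta}A_N)\big)\overline{e^{i\zeta}A_N}\,dy\,dt.
\]
The pair $(A_N,B_N)$ converges locally uniformly to $(A,B)=(G_0(t),G_t(y))$ if $\ell=1$, and to $(A,B)=(G_0(y-t),G_0(y))$ if $\ell=N$.

The inner integrand is $O(\jp{t/N^2}^{-\alpha/2}|A_NB_N|)$. In the variable $x_1$, the two Gaussians have centers $N|t|$ apart, and widths at most $N+|t|$. Hence
\[
\int|A_NB_N|\,dy\lesssim\min(\jp t,N^2)^{1/2}e^{-c\min(|t|,N)^2}.
\]
So the region $|t|>N$ contributes $O(N^3e^{-cN^2})$, and the contribution of $T<|t|\le N$ tends to zero as $T\to\infty$, uniformly in $N$. For $|t|\le T$, $B_N$ has uniform Gaussian decay in $y$. On compact sets we average over the fast phase $\zeta$, and find that $\Theta_N(\lambda)$ converges to
\begin{gather*}
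\Theta(\lambda)=\int_I\omega(t)\int_\R\big(\mathcal H(A,\lambda B)-\mathcal H(A,0)\big)dy\,dt,\\
\mathcal H(A,B)=\frac1{2\pi}\int_0^{2\pi}f(e^{i\zeta}A+B)\overline{e^{i\zeta}A}\,d\zeta.
\end{gather*}

\emph{Step 3: $\Theta$ is not a polynomial.} Since $e^{-i\zeta}$ has mean zero,
\[
\mathcal H(A,B)=\frac1{2\pi}\int_0^{2\pi}\!\!\int_0^1f'(B+se^{i\zeta}A)[e^{i\zeta}A]\,\overline{e^{i\zeta}A}\,ds\,d\zeta.
\]
Consequently $|\lambda|^{-\alpha}\mathcal H(A,\lambda B)\to\frac{p+1}2|A|^2|B|^\alpha$ as $\lambda\to\pm\infty$, and
\[
|\mathcal H(A,\lambda B)-\mathcal H(A,0)|\lesssim|A|^2|\lambda B|^\alpha+\one_{\alpha>1}|A|^{p}|\lambda B|.
\]
By dominated convergence, $\Theta$ is continuous, and $|\lambda|^{-\alpha}\Theta(\lambda)$ has the same positive limit at $+\infty$ and $-\infty$. As $\alpha$ is not an even integer, $\Theta$ is not a polynomial. A continuous function whose differences of order $m$ all vanish is a polynomial, so $\mathsf D^m_{\lambda_1}\Theta(\lambda_0)\ne0$ for some $\lambda_0,\lambda_1$.

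Since $m\ge2$, $\mathsf D^m$ annihilates the terms which are affine in $\lambda$. By \eqref{eq:pair} and Steps 1 and 2, the scalar product in the statement equals $\mp ia^p\ell\,(\mathsf D^m_{\lambda_1}\Theta(\lambda_0)+o(1))$.
\end{proof}

\subsection{The case of $H^1$}\label{sec:negH1}
Assume \eqref{eq:fd} with $Y=H^1$. We first reduce to $\phi_*=0$. Since $\Lambda$ commutes with translations, \eqref{eq:fd} holds with $\phi_*(\cdot+y)$ in place of $\phi_*$, with the same ball and the same constant. These functions tend weakly to $0$ as $|y|\to\infty$, so it is enough to check that $\Lambda$ is weakly sequentially continuous.

If $\phi^j\rightharpoonup\phi$ in $H^1$, the solutions $u^j$ obey the bounds of Theorem~\ref{theo:known} uniformly, and $\d_tu^j$ is bounded in $L^\infty(\R;H^{-1})$. Along a subsequence, $u^j\to u$ almost everywhere, so $f(u^j)\rightharpoonup f(u)$ in $L^{q_0'}$. We can pass to the weak limit in Duhamel's formula, at finite and infinite times. By uniqueness, $u$ is the solution with data $\phi$, and $\Lambda\phi^j\rightharpoonup\Lambda\phi$.

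Now take $a=N^{-3/2}/\log N$. We have
\[
\|a\phi_N\|_{H^1}\to0,\qquad\|ah_\ell\|_{H^1}\lesssim a\ell^{1/2},\qquad\|\phi_N\|_{H^{-1}}\lesssim N^{-1/2}.
\]
Proposition~\ref{prop:example} and \eqref{eq:fd} give
\[
a^p\ell N^{1/2}\lesssim(a\ell^{1/2})^\beta.
\]
If $\alpha\ge4/3$, we take $\ell=1$ and obtain $\beta\le p-1/3$. If $\alpha<4/3$, then $n\ge4$; we take $\ell=N$ and obtain $\beta\le\frac32\alpha$. This completes the proof of Theorem~\ref{theo:H1}.

\subsection{The case of $\Sigma$}
Assume \eqref{eq:fd} with $Y=\Sigma$ and $\phi_*=0$. If $\beta_\Sigma=p-1/3$, then $\alpha\ge2/3$. The previous argument with $\ell=1$ applies, since $\|\phi_N\|_\Sigma\lesssim N^{3/2}$ and $h_1\in\Sigma$.

Otherwise $n\ge6$ and we take $\ell=N$. Now $h_N$ is large in $\Sigma$, and we must rescale. As $t_0,t_1\in\{0,\pm\infty\}$, $\Lambda$ commutes with the dilation $\mathcal R\phi=\mu^{2/\alpha}\phi(\mu\,\cdot)$. This dilation multiplies $L^2$ norms by $\mu^{-s_c}$, where $s_c=\sigma/\alpha\in[0,1]$. Choose
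\[
\mu=N^{1/2},\qquad a=\mu^{s_c-1}N^{-3/2}/\log N.
\]
Then $\|\mathcal R(a\phi_N)\|_\Sigma\lesssim1/\log N$, and
\begin{gather*}
\|\mathcal R(ah_N)\|_\Sigma\lesssim a\big(\mu^{1-s_c}N^{1/2}+\mu^{-1-s_c}N^{3/2}\big)\lesssim N^{-1},\\
\|\mathcal R\phi_N\|_{H^{-1}}\lesssim\mu^{-1-s_c}N^{-1/2}.
\end{gather*}
Proposition~\ref{prop:example} and \eqref{eq:fd} yield $\mu^{1-s_c}a^pN^{3/2}\lesssim N^{-\beta}$. Up to a power of $\log N$, the left hand side is $N^{\sigma/2-2\alpha}$. Hence $\beta\le2\alpha-\sigma/2$, and the proof of Theorem~\ref{theo:Sigma} is complete.

\section{Some consequences}

\subsection{The flow at finite time}
The arguments of \S\ref{sec:H1} and \S\ref{sec:negH1} are valid for all $t_0\ne t_1$. Therefore Theorem~\ref{theo:H1} also holds for the map $u(0)\mapsto u(T)$, for any $T\ne0$. For instance, in the energy-critical case with $n=5,6,7$, the order of differentiability of the flow on $H^1$ is exactly $6/(n-2)$.

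\subsection{The invariant skew-symmetric form}
For odd $p$, it is shown in \cite{CG} that $S$ preserves the form $\omega_0(\phi_1,\phi_2)=\IM\int\bar\phi_1\phi_2$. This extends to our whole range of differentiability.

\begin{proposition}
Assume \eqref{eq:range} and $p>5/3$. For $1<\beta<\beta_1$, the operators $S$ and $W_\pm$ are $C^\beta$ diffeomorphisms of $H^1$, and their differentials preserve $\omega_0$.
\end{proposition}

\begin{proof}
The inverse of $\Lambda_{t_0,t_1}$ is $\Lambda_{t_1,t_0}$, which is of class $C^\beta$ by \S\ref{sec:H1}. Let $v_1,v_2\in X$ be the derivatives of the solution $u$ with respect to its data, in two directions. They solve $Lv_j=f'(u)v_j\in L^2(\R^{1+n})$, so
\[
\frac d{dt}\omega_0(v_1,v_2)=\RE\int\Big(\overline{f'(u)v_1}\,v_2-\bar v_1\,f'(u)v_2\Big)dx.
\]
This vanishes because $f$ is a gradient on $\R^2$, so that $f'(u)$ is symmetric. Since $U(t)$ preserves $\omega_0$, it remains to let $t$ tend to $t_0$ and to $t_1$.
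\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ} J.~C. Baez and Z.~Zhou, \emph{Analyticity of scattering for the $\phi^4$ theory}, Comm. Math. Phys. \textbf{124} (1989).

\bibitem{Bourgain} J.~Bourgain, \emph{Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity}, Internat. Math. Res. Notices (1998), no.~5.

\bibitem{Candy} T.~Candy, \emph{Multi-scale bilinear restriction estimates for general phases}, Math. Ann. \textbf{375} (2019); arXiv:1707.08944.

\bibitem{CG} R.~Carles and I.~Gallagher, \emph{Analyticity of the scattering operator for semilinear dispersive equations}, Comm. Math. Phys. \textbf{286} (2009); arXiv:0801.3774.

\bibitem{CO} R.~Carles and T.~Ozawa, \emph{On the wave operators for the critical nonlinear Schr\"odinger equation}, Math. Res. Lett. \textbf{15} (2008).

\bibitem{CFH} T.~Cazenave, D.~Fang and Z.~Han, \emph{Continuous dependence for NLS in fractional order spaces}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{28} (2011).

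\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka and T.~Tao, \emph{Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$}, Ann. of Math. \textbf{167} (2008).

\bibitem{CS} P.~Constantin and J.-C. Saut, \emph{Local smoothing properties of dispersive equations}, J. Amer. Math. Soc. \textbf{1} (1988).

\bibitem{Dodson} B.~Dodson, \emph{Global well-posedness and scattering for the defocusing, $L^2$-critical nonlinear Schr\"odinger equation}: $d\ge3$, J. Amer. Math. Soc. \textbf{25} (2012); $d=2$, Duke Math. J. \textbf{165} (2016); $d=1$, Amer. J. Math. \textbf{138} (2016).

\bibitem{GV} J.~Ginibre and G.~Velo, \emph{Scattering theory in the energy space for a class of nonlinear Schr\"odinger equations}, J. Math. Pures Appl. \textbf{64} (1985).

\bibitem{HHK} M.~Hadac, S.~Herr and H.~Koch, \emph{Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009).

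\bibitem{Kato} T.~Kato, \emph{On nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{46} (1987).

\bibitem{KT} H.~Koch and D.~Tataru, \emph{Dispersive estimates for principally normal pseudodifferential operators}, Comm. Pure Appl. Math. \textbf{58} (2005).

\bibitem{KK} B.~Kwak and S.~Kwon, \emph{Critical local well-posedness of the nonlinear Schr\"odinger equation on the torus}, arXiv:2411.17147.

\bibitem{Lee1} G.~E. Lee, \emph{Breakdown of regularity of scattering for mass-subcritical NLS}, arXiv:1909.06032.

\bibitem{Lee2} G.~E. Lee, \emph{Analyticity and infinite breakdown of regularity in mass-subcritical Hartree scattering}, arXiv:2103.08770.

\bibitem{Nakanishi} K.~Nakanishi, \emph{Energy scattering for nonlinear Klein--Gordon and Schr\"odinger equations in spatial dimensions 1 and 2}, J. Funct. Anal. \textbf{169} (1999).

\bibitem{Pecher} H.~Pecher, \emph{Solutions of semilinear Schr\"odinger equations in $H^s$}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{67} (1997).

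\bibitem{Reed} M.~Reed, \emph{Abstract non-linear wave equations}, Lecture Notes in Math., vol.~507, Springer, 1976.

\bibitem{RV} E.~Ryckman and M.~Visan, \emph{Global well-posedness and scattering for the defocusing energy-critical nonlinear Schr\"odinger equation in $\R^{1+4}$}, Amer. J. Math. \textbf{129} (2007).

\bibitem{Tao} T.~Tao, \emph{A sharp bilinear restriction estimate for paraboloids}, Geom. Funct. Anal. \textbf{13} (2003).

\bibitem{TV} T.~Tao and M.~Visan, \emph{Stability of energy-critical nonlinear Schr\"odinger equations in high dimensions}, Electron. J. Differential Equations (2005), no.~118.

\bibitem{TVZ} T.~Tao, M.~Visan and X.~Zhang, \emph{The nonlinear Schr\"odinger equation with combined power-type nonlinearities}, Comm. Partial Differential Equations \textbf{32} (2007).

\bibitem{Visan} M.~Visan, \emph{The defocusing energy-critical nonlinear Schr\"odinger equation in higher dimensions}, Duke Math. J. \textbf{138} (2007).

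\end{thebibliography}

\end{document}
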